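\documentclass[aps,showpacs]{revtex4-1}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}

\title{Stable three-dimensional hybrid vortex solitons with arbitrary topological charges}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a repulsive cubic nonlinearity whose strength grows toward the
periphery can hold stationary, nonlinearly stable three-dimensional hybrid
solitons, made of any number of coaxial sections with arbitrary integer
charges $S_1/S_2/\dots/S_n$. The only stable stationary hybrid previously
reported in such media was of the $1/-1$ type, and the evidence for it was
numerical. We give a local geometric condition under which one fixed
axisymmetric medium supports every combination of charges, each above its own
threshold of the chemical potential. The known peanut-shaped profile meets the
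condition after an arbitrarily small perturbation, or after its minima are
moved off the axis by a distance exponentially small in their separation. With
wider rings, stable hybrids exist at any prescribed positive chemical
potential. For the unmodified peanut we construct $S/-S$ hybrids for every $S$
at large chemical potential, find their zeros exactly, and prove uniqueness
and stability in their symmetry class.
\end{abstract}

\maketitle

\section{Introduction}

Three-dimensional (3D) vortex solitons are hard to stabilize in self-focusing
media, where they collapse or split \cite{review}. Collapse is absent if
self-trapping is produced instead by a repulsive nonlinearity whose
coefficient grows faster than $r^3$ \cite{growing}. Such media hold vortex
tori \cite{gyro}, hopfions \cite{hopf}, and multipoles and vortex multiplets
\cite{multi}.

Driben, Kartashov, Malomed, Meier, and Torner \cite{hybrid} discovered that
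they also hold \textit{hybrids}, whose topological charge changes along the
axis. In a peanut-shaped modulation profile they computed stationary hybrids
of the $1/-1$ type, which have a stability region, and an unstable example of
the $2/-2$ type. The $1/0$ hybrid appeared only as a precessing state. To our
knowledge, no other stable stationary hybrid has since been reported in these
media, and neither existence nor stability has been proved for any hybrid
soliton. The closest later results concern condensates confined by an external
double-ring potential. There, $1/0$ and $1/-1$ states were computed in
Ref.~\cite{Oliinyk}, and states up to $6/0$ were generated in dissipative
simulations in Ref.~\cite{Bazhan}.

Related rigorous results belong to Ginzburg-Landau theory. Permanent currents
are local energy minimizers in multiply connected samples \cite{currents}.
Local minimizers with vortex lines have been obtained from a limiting line
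energy, by the method of Kohn and Sternberg \cite{KS}, in bounded 3D domains
\cite{MSZ} and in rotating trapped condensates \cite{Jerrard}. We use both
ideas, together with the compactness theorem of Jerrard and Soner \cite{JS}.
In the present problem, however, the field fills the whole space, and there is
no wall, linear potential, or rotation to hold the vortices.

In this work we prove that stationary hybrids with arbitrary charges
$S_1/\dots/S_n$, including $1/0$ and $2/-2$, exist in suitable axisymmetric
profiles and are stable for all time against all small 3D perturbations. The
main step reduces the energy of a general, nonaxisymmetric field to a weighted
length in the meridional half-plane. This yields a stability criterion which
does not involve the charges.

Section II introduces the model and states the results. Section III proves the
existence and stability of hybrids with arbitrary charges, and Section IV
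summarizes the results and their limits. The Appendix treats the $S/-S$
hybrids in the unmodified profile of Ref.~\cite{hybrid}.

\section{The model and main results}

\subsection{The general setting}

We consider the Gross-Pitaevskii equation
\begin{equation}
i\partial_t\psi=-\nabla^2\psi+\sigma(\rho,z)|\psi|^2\psi , \label{GP}
\end{equation}
where $(\rho,\theta,z)$ are cylindrical coordinates. Stationary states
$\psi=e^{-i\mu t}\phi$ obey
\begin{equation}
\mu\phi=-\nabla^2\phi+\sigma|\phi|^2\phi . \label{stat}
\end{equation}
Throughout, $\sigma$ is positive and locally Lipschitz, and $a\equiv1/\sigma$
satisfies
\begin{equation}
a\le C(1+r)^{-\gamma}\quad\text{for some }\gamma>3,\qquad
\nabla\sqrt a\in L^2(\mathbb R^3). \label{adm}
\end{equation}
Our main example has minima on $n$ coaxial rings of radius $R$ and spacing $d$:
\begin{equation}
\sigma=\exp\Big\{\tfrac12\Big[(\rho-R)^2+\min_{1\le j\le n}(z-z_j)^2\Big]\Big\},
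\qquad z_j=\tfrac12(n+1-2j)d . \label{stack}
\end{equation}
The peanut of Ref.~\cite{hybrid} is the case $n=2$, $R=0$.

The norm and Hamiltonian are $N=\int|\phi|^2$ and
$H=\int(|\nabla\phi|^2+\frac12\sigma|\phi|^4)$, and we put $E=H-\mu N$. The
energy space $X$ is the reflexive space with the norm
$\|\phi\|_{H^1}+\|\sigma^{1/4}\phi\|_{L^4}$, in which $C_c^\infty$ is dense.
Critical points of $E$ in $X$ solve Eq.~(\ref{stat}), and they are $C^2$ by
elliptic regularity. For any region $U$,
\begin{equation}
\int_U|\phi|^2\le\Big(\int_Ua\Big)^{1/2}\Big(\int_U\sigma|\phi|^4\Big)^{1/2}.
\label{CS}
\end{equation}
With Rellich's theorem, this shows that $X$ embeds compactly in $L^2$. It also
follows that $E$ is bounded below, is weakly lower semicontinuous, and has
bounded sublevel sets.

By a \textit{solution} of Eq.~(\ref{GP}) we mean a distributional solution
which is weakly continuous in $t$ with values in $X$, conserves $N$, and
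satisfies $H(\psi(t))\le H(\psi(0))$. A global solution exists for every
initial state in $X$. Indeed, Galerkin approximations conserve $N$ and $H$,
and by the Arzel\`a-Ascoli theorem a subsequence converges, at each $t$,
weakly in $X$ and hence strongly in $L^2\cap L^3$. Our statements hold for
every solution, so uniqueness is not needed.

As usual \cite{CL}, a compact set $\mathcal K\subset X$ of stationary states
is called \textit{stable} if, for each $\epsilon>0$, all solutions starting
close enough to $\mathcal K$ stay within distance $\epsilon$ of it for all
$t$. Distances are measured in $X$.

\begin{lemma}\label{Lstab}
Let $\mathcal A\subset X$ be nonempty and weakly sequentially closed. The set
$\mathcal K$ of minimizers of $E$ on $\mathcal A$ is nonempty and compact, and
it is stable with respect to solutions that remain in $\mathcal A$.
\end{lemma}

\textit{Proof.} A minimizing sequence has a subsequence converging weakly to a
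point of $\mathcal K$. Both $E$ and $N$ converge to their values at that
point, hence so does each of the two lower semicontinuous terms of $H$. By
uniform convexity of $L^2$ and $L^4$, the convergence is strong. If the
initial states $\psi_k(0)$ approach $\mathcal K$ and
$\psi_k(t_k)\in\mathcal A$, then $\psi_k(t_k)$ is a minimizing sequence, so it
approaches $\mathcal K$ too. $\square$

\subsection{Pinning domains}

Each point of the half-plane $\Pi=\{(\rho,z):\rho>0\}$ represents a circle
around the axis. A smooth bounded domain $D$ with $\overline D\subset\Pi$ is a
\textit{pinning domain} if $\sigma$ is $C^1$ near $\partial D$ and
\begin{equation}
\partial_\nu\ln\sigma>\kappa\quad\text{on }\partial D . \label{pin}
\end{equation}
Here $\nu$ is the outward normal and $\kappa$ is the curvature, positive for a
disk. The condition says that the density gradient pushes a vortex line out of
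$D$ more strongly than line tension pulls it in.

\textit{Profile (\ref{stack}) has $n$ pinning domains with disjoint closures,
one around each ring, whenever}
\begin{equation}
d>2,\quad R>R_*(d),\qquad\text{where}\quad
R_*e^{-R_*^2/2}=\frac d2\,e^{-d^2/8},\quad 0<R_*<1. \label{Rstar}
\end{equation}
To prove this, choose $h_0$ with $R_*<h_0<\min(R,1)$ and solve $h''+h=1/h$ for
$h(\alpha)$, with $h(0)=h_0$ and $h'(0)=0$. Since $h'^2+h^2-2\ln h$ is
constant, $h$ rises to a maximum $h_1>1$ with
$h_1e^{-h_1^2/2}=h_0e^{-h_0^2/2}$. Thus $h_1<d/2$. The derivative obeys
$(h')''+(1+h^{-2})h'=0$, so by Sturm comparison the maximum is reached at some
$\alpha_1<\pi$.

Redefine $h=h_1$ on $[\alpha_1,\pi]$, and extend $h$ evenly and
$2\pi$-periodically. The result is $C^{1,1}$ and satisfies $h''+h\ge1/h$.
Mollification preserves this inequality, by Jensen's inequality, and
multiplication by a constant slightly above $1$ makes it strict. We obtain a
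smooth periodic $h>0$ with
\[
h(h+h'')>1,\qquad h(0)<R,\qquad \max h<d/2 .
\]
Let $D_j$ be the convex domain with support function $h$ about $(R,z_j)$, the
direction $\alpha=0$ pointing to the axis. Its closure lies in $\rho>0$,
$|z-z_j|<d/2$. On its boundary $\partial_\nu\ln\sigma=h$ and
$\kappa=1/(h+h'')$, which gives Eq.~(\ref{pin}).

For large $d$ one has $R_*\approx(d/2)e^{-d^2/8}$. For the value $d=5$ used in
Ref.~\cite{hybrid}, $R=0.12$ suffices. On the axis, $\sigma$ then exceeds its
minimum at the same height by less than one percent.

Pinning domains can also be created by an arbitrarily small relative change of
the profile. Take disjoint closed disks in $\Pi$ near which $\sigma$ is $C^1$,
and let $s$ be the outward signed distance to their boundaries. Multiply
$\sigma$ by $\exp[\tau\chi(s/\tau^2)]$, where $\chi\in C_c^\infty(\mathbb R)$
and $\chi'(0)=1$. The factor is $1+O(\tau)$, but it adds $1/\tau$ to
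$\partial_\nu\ln\sigma$, so Eq.~(\ref{pin}) holds for small $\tau>0$. This
applies to the peanut with any $d\ge0$.

\subsection{Hybrid modes}

We divide the field by the Thomas-Fermi amplitude and define its circulation
on each circle:
\begin{equation}
\phi=\sqrt{\mu a}\;v,\qquad
w(\rho,z)=\frac1{2\pi}\int_0^{2\pi}\mathrm{Im}(v^*\partial_\theta v)\,d\theta .
\label{w}
\end{equation}
Given domains $D_j$ and integers $S_j$, the deviation from the vorticity
content $S_1/\dots/S_n$ is
\begin{equation}
\Delta=\sum_{j=1}^n\int_{D_j}|w-S_j|\,d\rho\,dz . \label{Delta}
\end{equation}
We write $\Delta(\phi)$ or $\Delta(w)$, as convenient. The main result is the
following.

\begin{theorem}\label{T1}
Let $\sigma$ have pinning domains $D_1,\dots,D_n$ with disjoint closures. For
every sufficiently small $\delta>0$ there is $b>0$ with the following
property. For every $(S_1,\dots,S_n)\in\mathbb Z^n$ there is $\mu_0$ such
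that, for all $\mu>\mu_0$:

(i) The minimizers of $E$ on $\{\Delta\le\delta\}$ solve Eq.~(\ref{stat}) and
form a nonempty stable set $\mathcal K_\mu$.

(ii) Each $\phi\in\mathcal K_\mu$ has no zero, and has winding number $S_j$,
on all circles $(\rho,z)\in D_j$ outside an exceptional set. The area of that
set tends to zero as $\mu\to\infty$, uniformly on $\mathcal K_\mu$.

(iii) Any solution with $\Delta(\psi(0))<\delta$ and
$E(\psi(0))<E(\mathcal K_\mu)+b\mu\ln\mu$ satisfies $\Delta(\psi(t))<\delta$
for all $t$.
\end{theorem}

No symmetry is imposed on the perturbations. In particular, each single
profile satisfying Eq.~(\ref{Rstar}) supports stable stationary hybrids of all
types. Part (iii) shows that their charges also survive finite perturbations,
below an energy barrier that grows with $\mu$.

A large chemical potential is unnecessary if the profile may depend on the
charges.

\begin{theorem}\label{T2}
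For every $\mu>0$ and $n$ there is $C_0$ such that profile (\ref{stack})
supports a stable set of stationary $S_1/\dots/S_n$ hybrids with chemical
potential $\mu$ whenever $R\ge C_0(1+\max_jS_j^2)$ and $d\ge C_0\sqrt{\ln R}$.
Here $S_j$ is the winding number of the nowhere vanishing function of $\theta$
obtained by averaging $\phi/\Phi$ over the unit disk centered at $(R,z_j)$,
where $\Phi>0$ is the ground state.
\end{theorem}

The unmodified peanut has no pinning domain: at the point of $\partial D$
nearest to the axis, $\kappa\ge0$ while $\partial_\nu\ln\sigma=-\rho$. The
last result covers this profile, for every $d\ge0$. For an integer $S\ge1$,
let $X_S$ consist of the fields in $X$ with
\begin{equation}
\phi(\rho,\theta+\pi/S,z)=-\phi(\rho,\theta,z),\qquad
\phi(\rho,-\theta,-z)=\phi(\rho,\theta,z). \label{sym}
\end{equation}
If $\sigma$ is even in $z$, the Galerkin construction preserves these
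symmetries.

\begin{theorem}\label{T3}
Let $\sigma$ be even in $z$. For every $S\ge1$ and all sufficiently large
$\mu$, the minimizer of $E$ on $X_S$ is unique up to a constant phase and
complex conjugation, and it solves Eq.~(\ref{stat}). Its zeros are exactly the
$z$ axis and the $2S$ rays $z=0$, $\cos S\theta=0$. Up to conjugation, its
winding number is $S$ on every circle with $z>0$ and $-S$ on every circle with
$z<0$. Its phase orbit is stable with respect to solutions in $X_S$.
\end{theorem}

\section{Existence and stability of the hybrids}

\subsection{Reduction to the meridional half-plane}

Instead of $E$, it is convenient to use
\begin{equation}
F=\frac E\mu+\frac\mu2\int a
=\int\Big[|\nabla(\sqrt a\,v)|^2+\frac\mu2\,a\,(1-|v|^2)^2\Big]d^3r . \label{F}
\end{equation}
Let $\mathbf j=\mathrm{Im}(v^*\nabla v)$ and
$\mathbf J=\frac12\nabla\times\mathbf j$. Since $\mathbf j$ is locally
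integrable, $w$ is locally integrable up to the axis. For bounded $g(\rho,z)$
of bounded support,
\begin{equation}
\int_\Pi wg\,d\rho\,dz=\frac1{2\pi}\int\mathbf j\cdot g\,\mathbf e_\theta\,d^3r
=\frac1\pi\int\mathbf J\cdot\mathbf A\,d^3r . \label{dual}
\end{equation}
The second equality holds for any compactly supported Lipschitz field
$\mathbf A$ with $\nabla\times\mathbf A=g\,\mathbf e_\theta$.

\textit{At fixed $\mu$, $\Delta$ is continuous along weakly convergent
sequences in $X$.} Indeed, $v$ then converges weakly in $H^1_{\rm loc}$ and
strongly in $L^2_{\rm loc}$, so $w$ converges weakly by Eq.~(\ref{dual}).
Integration by parts in $\theta$ gives
$\nabla_{\rho,z}w=\pi^{-1}\int\mathrm{Im}(\nabla_{\rho,z}v^*\,\partial_\theta v)\,d\theta$.
Thus $w$ is bounded in $W^{1,1}(D_j)$, and it converges in $L^1(D_j)$ by
Rellich's theorem.

Next we compare $w$ with the true winding number $W$. Put
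\[
I(\rho,z)=\int_0^{2\pi}\big[|\partial_\theta v|^2+\mu(1-|v|^2)^2\big]d\theta .
\]
As $a$ does not depend on $\theta$, we have $\int_QI\le C_QF$ for compact
$Q\subset\Pi$. Apply the inequality
$\max y^2\le\|y\|_2^2/2\pi+2\|y\|_2\|y'\|_2$ to $y=1-|v|$ on a circle. For
$\mu\ge1$ it gives
\begin{equation}
\max_\theta(1-|v|)^2\le3I/\sqrt\mu . \label{circle}
\end{equation}
If $F\le C\ln\mu$, then $I\le\mu^{1/4}$ on $Q$ outside a set of area
$O(\mu^{-1/4}\ln\mu)$. On the circles with $I\le\mu^{1/4}$ we have $|v|\ge1/2$
for large $\mu$, and
\begin{equation}
|w-W|\le\frac1{2\pi}\int_0^{2\pi}\big|1-|v|^2\big|\frac{|\partial_\theta v|}{|v|}\,d\theta
\le\frac I{\pi\sqrt\mu}\le\mu^{-1/4}. \label{wW}
\end{equation}

We use the following theorem of Jerrard and Soner \cite{JS} (see also
Ref.~\cite{ABO}), written with their small parameter equal to $\mu^{-1/2}$.
\textit{Let $B\subset\mathbb R^3$ be a ball, $v_k\in H^1(B)$, and
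$\mu_k\to\infty$. Suppose that the measures
\[
m_k=\frac1{\ln\mu_k}\Big[|\nabla v_k|^2+\frac{\mu_k}2(1-|v_k|^2)^2\Big]d^3r
\]
have bounded mass. Then a subsequence of $\mathbf J_k$ converges to a vector
measure $\mathbf J$ in the norm of the dual of $C_c^{0,\alpha}(B)$, for every
$0<\alpha\le1$. Moreover, $|\mathbf J|(U)\le\liminf m_k(U)$ for open
$U\subset B$.}

Let $\mathcal W$ be the set of integer-valued functions of locally bounded
variation on the $(\rho,z)$ plane which vanish for $\rho<0$. Define
\begin{equation}
P(w)=\int_{\mathbb R^2}a(|\rho|,z)\,|\nabla w|,\qquad
P_0=\inf\{P(w):\ w\in\mathcal W,\ \Delta(w)=0\}. \label{P}
\end{equation}
Here $|\nabla w|$ is the total variation measure, so jumps on the axis are
counted. The choice $w=\sum_jS_j1_{D_j}$ shows that $P_0<\infty$. The standard
facts used below about such functions can be found in Ref.~\cite{AFP}.

\begin{lemma}\label{Llow}
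Let $\mu_k\to\infty$ and $F(\phi_k)\le C\ln\mu_k$. Along a subsequence, the
circulations $w_k$, extended by zero, converge in $L^1_{\rm loc}(\mathbb R^2)$
to some $w\in\mathcal W$, and $\pi P(w)\le\liminf F(\phi_k)/\ln\mu_k$.
\end{lemma}

\textit{Proof.} On any ball $B$, $v_k$ is bounded in $L^2$ by Eq.~(\ref{F}),
and $\nabla\sqrt a$ is bounded. The identity
$\sqrt a\,\nabla v=\nabla(\sqrt a\,v)-v\nabla\sqrt a$ therefore gives
$\int_Ba\,dm_k\le F(\phi_k)/\ln\mu_k+o(1)$. The quoted theorem and a diagonal
argument produce a limit $\mathbf J$ on $\mathbb R^3$. Applying its inequality
to the sets $B\cap\{a>t\}$, integrating over $t$, and enlarging $B$, we get
\begin{equation}
\int a\,d|\mathbf J|\le\liminf F(\phi_k)/\ln\mu_k . \label{JF}
\end{equation}

Let $g\in C_c^\infty(\Pi)$ be supported in $r<L$, with $|g|\le1$. The field
$g\,\mathbf e_\theta$ is divergence free. Its Biot-Savart field $\mathbf A_0$
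therefore has curl $g\,\mathbf e_\theta$, and
$\|\mathbf A_0\|_{C^{0,1/2}}\le C_L$. In the simply connected region $r>L$ we
have $\mathbf A_0=\nabla u$, where $u$ can be chosen with $C^2$ norm at most
$C_L$ on $2L\le r\le3L$. Take a smooth $\zeta$ equal to $0$ for $r\le2L$ and
to $1$ for $r\ge3L$. Then $\mathbf A=\mathbf A_0-\nabla(\zeta u)$ is supported
in $r\le3L$, has the same curl, and is bounded in $C^{0,1/2}$ independently of
$g$. Taking the supremum over $g$ in Eq.~(\ref{dual}) for $w_k-w_l$ shows that
$w_k$ is a Cauchy sequence in $L^1(r<L)$. The limit $w$ is integer valued by
Eq.~(\ref{wW}).

Finally, take $A_\rho,A_z\in C_c^\infty(\mathbb R^2)$ and a smooth
$\chi(\rho)\in[0,1]$ equal to $0$ for $\rho<\tau$ and to $1$ for $\rho>2\tau$.
The field $\mathbf A=\chi A_\rho\mathbf e_\rho+A_z\mathbf e_z$ is Lipschitz in
$\mathbb R^3$, with curl
$(\chi\partial_zA_\rho-\partial_\rho A_z)\mathbf e_\theta$. Letting
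$k\to\infty$ and then $\tau\to0$ in Eq.~(\ref{dual}) gives
\[
\pi\int w\,(\partial_zA_\rho-\partial_\rho A_z)\,d\rho\,dz
\le\int(A_\rho^2+A_z^2)^{1/2}\,d|\mathbf J| .
\]
Hence $w\in\mathcal W$, and $\pi|\nabla w|$ is bounded by the image of
$|\mathbf J|$ under $\mathbf r\mapsto(\rho,z)$. Equation (\ref{JF}) completes
the proof. $\square$

\subsection{The energy barrier}

Condition (\ref{pin}) enters only in the next lemma, through a barrier
argument of the kind used for minimal surfaces.

\begin{lemma}\label{Lbar}
There are $c,\delta_0>0$, independent of the charges, such that
$P(w)\ge P_0+c\Delta(w)$ for all $w\in\mathcal W$ with $\Delta(w)\le\delta_0$.
\end{lemma}

\textit{Proof.} Fix $D=D_j$, and let $s$ be the distance to $\partial D$
inside $D$. Put $\mathbf Y=-\chi(s)\nabla s$. Here $\chi$ is smooth and
supported in the collar where $s$ is smooth, with $\chi(0)=1$, $\chi'(0)=0$,
and $0\le\chi<1$ for $s>0$. On $\partial D$ we have $\mathbf Y=\nu$, and the
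planar divergence is
\[
\nabla\cdot(a\mathbf Y)=a(\kappa-\partial_\nu\ln\sigma)<0 .
\]
For small $s_1>0$, the set $Q=\{s>s_1\}$ is a smooth domain and
$\nabla\cdot(a\mathbf Y)\le-c<0$ in $D\setminus Q$. In $Q$ we have
$\nabla\cdot(a\mathbf Y)\le C$ and $a(1-|\mathbf Y|)\ge c'>0$.

Let $g=|w-S_j|$. The Gauss-Green formula,
$\int_{\partial D}ag=\int_Dg\,\nabla\cdot(a\mathbf Y)+\int_Da\mathbf Y\cdot\nabla g$,
with the inner trace on the left, gives
\begin{equation}
\int_Da|\nabla g|-\int_{\partial D}ag\ \ge\
c'\int_Q|\nabla g|-C\int_Qg+c\int_{D\setminus Q}g . \label{GG}
\end{equation}
Because $g$ is integer valued, the part of $D$ where $g\ne0$ has area at most
$\delta_0$. The Cauchy-Schwarz and planar Sobolev inequalities yield
\[
\int_Qg\le\sqrt{\delta_0}\,\|g\|_{L^2(Q)}
\le C_Q\sqrt{\delta_0}\Big(\int_Q|\nabla g|+\int_Qg\Big).
\]
For small $\delta_0$ this implies $c'\int_Q|\nabla g|\ge(C+c)\int_Qg$. The
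right-hand side of Eq.~(\ref{GG}) is then at least $c\int_Dg$.

Now replace $w$ by $S_j$ in each $D_j$. This removes at least
$\int_{D_j}a|\nabla g|$ from $P$, and it increases the contribution of the
jump on $\partial D_j$ by at most $\int_{\partial D_j}ag$. The new function
$\tilde w$ has $\Delta(\tilde w)=0$, so
$P_0\le P(\tilde w)\le P(w)-c\Delta(w)$, with the smallest of the $n$
constants $c$. $\square$

\subsection{Trial states}

\begin{lemma}\label{Lup}
For any $\eta,\delta>0$ and all large $\mu$, there is $\phi\in X$ with
$\Delta(\phi)<\delta$ and $F(\phi)\le\pi(P_0+\eta)\ln\mu$.
\end{lemma}

\textit{Proof.} Take $w\in\mathcal W$ with $\Delta(w)=0$ and $P(w)<P_0+\eta$.
Truncation at $\pm\max_j|S_j|$ does not increase $P$. Cutting $w$ off between
$r=L$ and $r=2L$ adds at most $O(L^{1-\gamma})$. A small shift toward larger
$\rho$, followed by mollification, then gives a real $f\in C_c^\infty(\Pi)$
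with
\begin{equation}
P(f)+\Lambda\Delta(f)<P_0+\eta,\qquad\Lambda=(P_0+\eta)/\delta . \label{f}
\end{equation}
Let $w_t=\lfloor f+t\rfloor$ for $0<t<1$. The coarea formula gives
$\int_0^1P(w_t)\,dt=P(f)$. Also $\int_0^1\Delta(w_t)\,dt=\Delta(f)$, since the
$S_j$ are integers. By Sard's theorem, we can choose $t$ so that all integers
are regular values of $f+t$ and $w_t$ satisfies Eq.~(\ref{f}). Then
$P(w_t)<P_0+\eta$ and $\Delta(w_t)<\delta$. Moreover,
\[
w_t=\sum_ls_l1_{\Omega_l},\qquad P(w_t)=\sum_l\int_{\partial\Omega_l}a,
\]
where $s_l=\pm1$ and the $\Omega_l$ are finitely many smooth open sets,
compactly contained in $\Pi$, with disjoint boundaries.

Choose $g_l\in C_c^\infty(\Pi)$ with values in $[0,1]$, such that $g_l>1/2$ in
$\Omega_l$, $g_l<1/2$ outside $\overline\Omega_l$, and
$|\nabla g_l|=1/(4\rho)$ on $\partial\Omega_l$. Define
\begin{equation}
V=\prod_l\big(1-g_l-g_le^{is_l\theta}\big),\qquad
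v=\frac V{\max(|V|,\mu^{-1/2})} . \label{trial}
\end{equation}
Near the axis and at large $r$, $V=1$. The $l$th factor has winding number
$s_l1_{\Omega_l}$, and it vanishes only on the copy of $\partial\Omega_l$ in
the half-plane $\theta=0$. Near that curve it equals
$-(x_1+is_lx_2)/(2\rho)+O(\xi^2)$. Here $x_1$ is the inward signed distance to
$\partial\Omega_l$, $x_2=\rho\theta$, and $\xi$ is the distance to the curve.

The other factors are smooth and nonzero there. Hence $|V|$ is comparable to
$\xi$, and $|\nabla(V/|V|)|^2=\xi^{-2}+O(\xi^{-1})$. The region where $|v|<1$
has volume $O(1/\mu)$, and in it $|\nabla v|=O(\sqrt\mu)$, so it contributes
$O(1)$ to $F$. Elsewhere the integrand of $F$ is
$a|\nabla v|^2+|\nabla\sqrt a|^2$. Integration around the curves gives
\[
F=2\pi\ln\sqrt\mu\;\sum_l\int_{\partial\Omega_l}a+O(1)=\pi P(w_t)\ln\mu+O(1).
\]
Finally, the current of $v$ is $|v|^2$ times the current of $V/|V|$, which is
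integrable. By dominated convergence, the circulation of $v$ tends to $w_t$ in
$L^1$, so $\Delta(\phi)<\delta$ for large $\mu$. $\square$

\subsection{Stationary hybrids and their stability}

We now prove Theorem~\ref{T1}, for any $\delta\le\delta_0$. The set
$\mathcal A=\{\Delta\le\delta\}$ is weakly sequentially closed, and it is
nonempty for large $\mu$ by Lemma~\ref{Lup}. By Lemma~\ref{Lstab}, $F$ attains
its minimum $F_\mu$ over $\mathcal A$ on a compact set $\mathcal K_\mu$.
Lemma~\ref{Lup} gives $\limsup F_\mu/\ln\mu\le\pi P_0$. On the other hand, if
$\mu_k\to\infty$ and $\Delta(\phi_k)\to\Delta_\infty\le\delta$, then
Lemmas~\ref{Llow} and \ref{Lbar} give
\begin{equation}
\liminf F(\phi_k)/\ln\mu_k\ge\pi(P_0+c\Delta_\infty). \label{key}
\end{equation}

First apply Eq.~(\ref{key}) to minimizers. It shows that
$F_\mu/\ln\mu\to\pi P_0$ and $\max_{\mathcal K_\mu}\Delta\to0$. For large
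$\mu$ the minimizers therefore lie in the open set $\{\Delta<\delta\}$. They
are unconstrained local minimizers of $E$, and so they solve
Eq.~(\ref{stat}). On a circle in $D_j$ where Eq.~(\ref{wW}) holds, $W\ne S_j$
implies $|w-S_j|\ge1/2$. Such circles occupy an area of at most $2\Delta$,
which proves (ii).

Next apply Eq.~(\ref{key}) to fields with $\Delta=\delta$. For large $\mu$,
all of them satisfy
\[
F\ge F_\mu+b\ln\mu,\qquad b=\pi c\delta/2 .
\]
Along a solution, $\Delta$ is continuous in $t$ and $F$ never exceeds its
initial value. A solution as in (iii) thus cannot reach $\Delta=\delta$, which
proves (iii). In particular, solutions starting near $\mathcal K_\mu$ remain
in $\mathcal A$, and Lemma~\ref{Lstab} gives (i). $\square$

By Eq.~(\ref{F}) and the Cauchy-Schwarz inequality, the norm and energy of
these hybrids are
\begin{equation}
N=\mu\int a+O\big(\sqrt{\mu\ln\mu}\big),\qquad
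E=-\frac{\mu^2}2\int a+\big[\pi P_0+o(1)\big]\mu\ln\mu .
\end{equation}
Thus the Thomas-Fermi norm is asymptotically exact for all charges.

\subsection{Hybrids at a prescribed chemical potential}

We turn to Theorem~\ref{T2}. Assume $R,d\ge8$. Constants in this subsection
depend only on $\mu$ and $n$. Let $\Phi\ge0$ minimize $E$ on $X$. Wide fields
of small amplitude have $E<0$, so $\Phi\not\equiv0$, and $\Phi>0$ by the
maximum principle. We now write $\phi=\Phi v$ and use the Lassoued-Mironescu
identity \cite{LM},
\begin{equation}
G\equiv E(\phi)-E(\Phi)=\int\Big[\Phi^2|\nabla v|^2
+\tfrac12\sigma\Phi^4(1-|v|^2)^2\Big]d^3r . \label{G}
\end{equation}
For $\phi\in C_c^\infty$ it follows on multiplying Eq.~(\ref{stat}) for $\Phi$
by $\Phi|v|^2$ and integrating. It extends to $X$ by density.

We need two bounds on $\Phi$. Consider a ball of radius
$L=\max(2,2\pi/\sqrt\mu)$ centered on a ring. In it, $\sigma\le e^{L^2/2}$.
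Let $u$ be its first Dirichlet eigenfunction, with $\max u=1$; the eigenvalue
is at most $\mu/4$. Take the largest $t$ with $tu\le\Phi$. At the point of
contact, which is interior, $\nabla^2(\Phi-tu)\ge0$, and hence
$\sigma t^2u^2\ge3\mu/4$. It follows that $\Phi\ge c>0$ within unit distance
of the rings.

For the upper bound, let $U$ be any region and
$\zeta=\max[0,1-\mathrm{dist}(\mathbf r,U)]$. Multiplying Eq.~(\ref{stat}) by
$\zeta^4\Phi$ gives $\int\sigma\zeta^4\Phi^4\le(\mu+4)\int\zeta^2\Phi^2$.
Together with Eq.~(\ref{CS}) for $\zeta\Phi$, this yields
\begin{equation}
\int_U(\Phi^2+\sigma\Phi^4)\le C\int_{\mathrm{dist}(\mathbf r,U)<1}a . \label{tail}
\end{equation}

Let $\bar v_j(\theta)$ be the average of $v$ over the unit disk centered at
$(R,z_j)$. Consider a piece of the corresponding solid torus, of angular
length $1/R$. In the coordinates $(\rho,z,R\theta)$ it is a fixed cylinder,
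with distortion bounded uniformly in $R$. On this piece,
$\int[|\nabla v|^2+(1-|v|)^2]\le CG$. By Poincar\'e's inequality, the mean of
$v$ over the piece has modulus $1+O(\sqrt G)$. By the Cauchy-Schwarz
inequality, $\bar v_j$ differs from this mean by $O(\sqrt G)$ throughout the
piece. Hence there is $G_0>0$, independent of $R$ and $d$, such that
$G\le G_0$ implies $|\bar v_j|\ge1/2$ for all $j$ and $\theta$.

Let $\mathcal A$ be the set of fields with $G\le G_0$ for which each
$\bar v_j$ has winding number $S_j$. Weak convergence in $X$ implies uniform
convergence of $\bar v_j$. Therefore $\mathcal A$ is weakly sequentially
closed, solutions starting in $\mathcal A$ remain there, and points of
$\mathcal A$ with $G<G_0$ are interior. By Lemma~\ref{Lstab}, it remains only
to find one such point.

Let $Z$ be the union of the cylinder $\rho\le R/2$ and the planes midway
between adjacent rings. In the $j$th layer between these planes, put
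$v=\min[1,\mathrm{dist}(\mathbf r,Z)]\,e^{iS_j\theta}$. Equations (\ref{G})
and (\ref{tail}), with $\int a\le CR$, give
\[
G\le C\Big[R^{-1}\max_jS_j^2+Re^{-R^2/32}+Re^{-d^2/32}\Big].
\]
This is less than $G_0$ under the hypotheses of Theorem~\ref{T2}, if $C_0$ is
large enough. $\square$

\section{Conclusions}

We have proved that a spatially growing repulsive nonlinearity, without a
linear potential, can support stationary and nonlinearly stable 3D hybrids
with any number of sections and any charges. One inequality on the profile,
Eq.~(\ref{pin}), guarantees all types in the same medium at large chemical
potential. It holds for profiles arbitrarily close to the peanut of
Ref.~\cite{hybrid}, in which the $1/0$ hybrid was found only in a precessing
form. Wide, well separated rings give stable hybrids at any prescribed
$\mu>0$.

The results have three limitations. The thresholds $\mu_0$ and $C_0$ have not
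been evaluated, and $\mu_0$ should be expected to be very large when the
pinning is weak. In Theorems~\ref{T1} and \ref{T2}, stability refers to a
compact set of hybrids with the same charges and the same values of $\mu$ and
$E$; we do not claim that this set is a single orbit of rotations and phase
shifts. Finally, in the unmodified peanut, stability against perturbations
that break the symmetries (\ref{sym}) is still known only numerically, for
$S=1$.

\section*{Appendix: Vortex-antivortex hybrids in the unmodified profile}

Here we prove Theorem~\ref{T3}. By Lemma~\ref{Lstab}, $E$ has minimizers on
$X_S$. They solve Eq.~(\ref{stat}), because $X_S$ is the fixed space of a
finite group of linear symmetries of $E$.

Split $\phi\in X_S$ as $p+q$, with $p$ even and $q$ odd in $\theta$. By
Eq.~(\ref{sym}), $p$ has the reflection symmetries of $\cos S\theta$, and $q$
has those of $z\sin S\theta$. They are determined by their values in the wedge
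$T=\{0<\theta<\pi/(2S),\ z>0\}$. There they are subject only to the conditions
$p=0$ on $\theta=\pi/(2S)$, and $q=0$ on $\theta=0$ and on $z=0$. Summing over
the reflected wedges gives
\begin{equation}
\frac E{8S}=\int_T\Big[|\nabla p|^2+|\nabla q|^2-\mu(|p|^2+|q|^2)
+\frac\sigma2(|p|^2+|q|^2)^2+2\sigma(\mathrm{Re}\,p^*q)^2\Big]. \label{wedge}
\end{equation}
Replacing $(p,q)$ by $(|p|,i|q|)$ in $T$ does not increase $E$. Every
minimizer thus yields a minimizer $u_1+iu_2$, with real $u_1$ and $u_2$
satisfying $u_1\cos S\theta\ge0$ and $u_2\,z\sin S\theta\ge0$. Both functions
solve the linear equation $[-\nabla^2+\sigma(u_1^2+u_2^2)-\mu]u=0$. By the
strong maximum principle, each either vanishes identically or has no zeros
other than those forced by its symmetry.

Suppose that one of them vanishes identically. Then the field has a zero on
every circle. With $v$ defined by Eq.~(\ref{w}), Eq.~(\ref{circle}) gives
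$I\ge\sqrt\mu/3$ on all of $\Pi$, so $F\ge c\sqrt\mu$. We compare this with
the state in $X_S$ given by
\[
v=\min(1,\sqrt\mu\,\rho)\,\frac V{\max(|V|,\mu^{-1/2})},\qquad
V=\cos S\theta+i\tanh z\,\sin S\theta .
\]
Here $\max(\cos^2S\theta,\tanh^2z)\le|V|^2\le1$, and
\[
|\nabla v|^2\le C\big[1+\min(\rho^{-2},\mu)\big]\min(|V|^{-2},\mu).
\]
By Eq.~(\ref{adm}), $a\le C(1+\rho)^{-2\gamma/3}(1+|z|)^{-\gamma/3}$. The
resulting bound for $\int a|\nabla v|^2$ is the product of an integral over
$\rho$ and one over $(\theta,z)$, each of which is $O(\ln\mu)$. The integral
of $a$ over the region $|v|<1$ is $O(1/\mu)$. Hence $F=O(\ln^2\mu)$, which
contradicts minimality for large $\mu$.

Therefore $u_1$ and $u_2$ have, off the axis, exactly the signs of
$\cos S\theta$ and $z\sin S\theta$. They vanish on the axis by
Eq.~(\ref{sym}). This identifies the zero set. For $\pm z>0$ and $\rho>0$,
\[
\mathrm{Re}\big[(u_1+iu_2)e^{\mp iS\theta}\big]
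=u_1\cos S\theta\pm u_2\sin S\theta>0 ,
\]
so the winding number is $\pm S$.

For the original minimizer, $|p|$ and $|q|$ are positive in $T$, and the
replacement did not lower Eq.~(\ref{wedge}). The gradient terms then force
constant phases of $p$ and $q$, and the last term forces these phases to
differ by $\pm\pi/2$. Every minimizer thus has the form
$e^{i\alpha}(u_1\pm iu_2)$.

Uniqueness follows from the convexity of the kinetic energy in the density
\cite{LL}. Given two positive minimizing pairs $(u_1,u_2)$ and
$(\tilde u_1,\tilde u_2)$ in $T$, form
$\hat u_k=[(u_k^2+\tilde u_k^2)/2]^{1/2}$. Then
\[
|\nabla\hat u_k|^2=\frac{|\nabla u_k|^2+|\nabla\tilde u_k|^2}2
-\frac{|u_k\nabla\tilde u_k-\tilde u_k\nabla u_k|^2}{2(u_k^2+\tilde u_k^2)} ,
\]
and the quartic term is strictly convex in $u_1^2+u_2^2$. Minimality forces
$\tilde u_k=c_ku_k$ with constants $c_k>0$, and
$(1-c_1^2)u_1^2+(1-c_2^2)u_2^2=0$. On the open face $z=0$ of $T$ we have
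$u_2=0$ and $u_1>0$. Hence $c_1=1$, and then $c_2=1$.

The minimizers therefore form two disjoint phase orbits, of types $S/-S$ and
$-S/S$. Their union is stable in $X_S$ by Lemma~\ref{Lstab}. Solutions are
continuous in $L^2$ and cannot jump between small neighborhoods of the two
orbits, so each orbit is stable in $X_S$. $\square$

\end{document}
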